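\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\func}{\operatorname}
\newcommand{\Ext}{\func{Ext}}
\newcommand{\Hom}{\func{Hom}}
\newcommand{\End}{\func{End}}
\newcommand{\soc}{\func{soc}}
\newcommand{\rad}{\func{rad}}
\newcommand{\sgn}{\func{sgn}}
\newcommand{\Br}{\func{Br}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\wt}{\widetilde}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[The conjectures of Martin and James]{The conjectures of Martin and James, and \\ weight $4$ blocks of symmetric group algebras}
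\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin conjectured that the indecomposable projective modules in a weight $w$ block of a symmetric group algebra of odd characteristic $p>w$ have radical length $2w+1$. We deduce this, for $p\geq5$, from James's conjecture in weights at most $w$, and determine the radical layers. In particular, Martin's conjecture holds in weight $4$, and so holds in full in characteristic $5$. We then prove a partial converse, which shows that it fails in characteristic $7$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p\geq5$, and an indeterminate $v$. The blocks of $\F\sym_n$ with Abelian defect groups are those of weight $w<p$. Martin \cite{Mar} conjectured that every indecomposable projective module in such a block has radical length $2w+1$. This is known for $w\leq2$ \cite{Sc} and for Rouquier blocks \cite{CT}. Tan \cite{T} proved it for $w=3$ by analysing $[3:k]$-pairs, using his theorem on the parities of $v$-decomposition numbers and the bipartiteness of the Ext-quiver \cite{FT}.

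In the first part of this paper, we show that Martin's conjecture in any weight $w<p$ follows from James's conjecture \cite{J} for the blocks of weight at most $w$ of the Iwahori--Hecke algebras over $\F$ at a primitive $(p+2)$-th root of unity. The projective modules are then rigid, their layers are given by $v$-decomposition numbers, and the Ext-quiver is bipartite. Since Fayers \cite{F4} has established James's conjecture up to weight $4$, all of this holds unconditionally for $w=4$.

In the second part, we prove a converse. For blocks in which certain runners of the abacus are far from the others, the two conjectures, taken over all weights up to $w$, are equivalent. James's conjecture is false in general \cite{W}, and from Speyer's counterexample \cite{Sp} we deduce that Martin's conjecture fails for $p=7$, in weight $5$ or $6$. Thus $7$ is the least odd prime for which it fails. We do not settle weight $5$, where James's conjecture is expected to hold \cite{Sp}, and we do not prove the equivalence for every individual block.

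Several ideas come from earlier work. The link between radical lengths and character formulae was found by Irving \cite{I} in category $\mathcal O$. The addition of runners goes back to \cite{JM} and \cite{CM}; we use the categorical form due to Maksimau \cite{Mak}. The compatibility of Brauer-type functors with $i$-restriction is studied in \cite{H+}. Our passage from positivity of a grading to linearity of resolutions is in the spirit of Kaledin's argument in \cite{BM}. The absence of loops in the Ext-quiver has recently been proved for all blocks by Boehmler and Marczinzik (see \cite{BSW}), but we do not use this.

The paper is organised as follows. After fixing notation, we collect the background in Section \ref{S:back}. In Section \ref{S:main} we state the first main theorem and derive it from Propositions \ref{P:schur} and \ref{P:ext}. Section \ref{S:runner} contains the degree estimate on which both depend, and they are proved in Sections \ref{S:brauer} and \ref{S:res} respectively. The converse occupies Section \ref{S:conv}.

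\subsection{Notation}

Modules are finite-dimensional. The shift $\sh j$ raises degrees by $j$, and $\Hom$ includes maps of all degrees. We write $\dim_v$ and $[M:D]_v$ for graded dimensions and multiplicities. A map is \emph{radical} if none of its components between indecomposable summands is an isomorphism. A module is \emph{rigid} if its radical and socle series coincide.

\subsection{Partitions}

The $e$-abacus of a partition $\lambda$ has positions indexed by $\mathbb Z$, with beads at $\lambda_i-i$ ($i\geq1$). Its runners are the classes modulo $e$. The \emph{number of hooks} on a runner is the size of the corresponding component of the $e$-quotient. The \emph{length} of a runner is its first vacant position in the abacus of the $e$-core. For a given weight $w$, a runner is \emph{isolated} if its length differs from every other by at least $(2w+2)e$, and the core is \emph{Rouquier} if any two lengths differ by at least $(w-1)e$.

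A partition is \emph{restricted} if its consecutive parts differ by less than $e$. Every partition is uniquely $\mu+e\tau$ with $\mu$ restricted. The dominance order is written $\trianglelefteq$.

\section{The graded symmetric group algebras} \label{S:back}

\subsection{Graded blocks}

Let $e\geq3$, with $e=p$ or $p\nmid e$. Let $H_n^e$ be $\F\sym_n$ in the first case, and the Iwahori--Hecke algebra at a primitive $e$-th root of unity in $\F$ in the second. By \cite{BK1}, $H^e_n$ is a cyclotomic KLR algebra, with homogeneous generators $1_{\bi}$, $y_r1_{\bi}$, $\psi_r1_{\bi}$, where $\bi\in(\mathbb Z/e)^n$. The anti-involution fixing $1_{\bi}$, $y_r$ and $\psi_r$ gives a graded duality $\circledast$. We write $E_i$ for $i$-restriction and $F_i$ for its left adjoint, which is also right adjoint up to a shift.

We use dual Specht modules $S_\lambda$, and simple modules $D_\mu$ labelled by restricted partitions. Accordingly, our $v$-decomposition number $d_{\lambda\mu}(v)$ is the $d_{\lambda'\mu'}(v)$ of \cite{T}. It equals $1$ if $\lambda=\mu$, and lies in $v\mathbb N_0[v]$ otherwise.

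\begin{thm}[{\cite{BKW,BK2,HM}}] \label{T:graded}
The modules $S_\lambda$ can be graded so that the head $D_\mu$ of $S_\mu$ is $\circledast$-self-dual for restricted $\mu$, and the following hold.
\begin{enumerate}
\item $E_iS_\lambda$ is filtered by the $S_{\lambda\setminus A}\sh{d_A}$, where $A$ runs over the removable $i$-nodes, and $d_A$ is the number of addable minus the number of removable $i$-nodes below $A$.
\item $[S_\lambda:D_\mu]_v=\sum_\nu d_{\lambda\nu}(v)a_{\nu\mu}(v)$ for a unitriangular matrix indexed by restricted partitions, with $a_{\nu\mu}(v)=a_{\nu\mu}(v^{-1})\in\mathbb N_0[v,v^{-1}]$.
\item A block of weight $w$ has a symmetrising form supported in degree $2w$. The projective cover $P_\mu$ of $D_\mu\sh{-w}$ is self-dual, and
$$\dim_v\Hom(P_\nu,P_\mu)=\sum_\lambda[S_\lambda:D_\nu]_v[S_\lambda:D_\mu]_v.$$
\end{enumerate}
\end{thm}

Call $P_\mu$ \emph{good} if $a_{\nu\mu}=0$ for all $\nu\neq\mu$, and call a block good if all its $P_\mu$ are. James's conjecture says that blocks of weight less than $p$ are good. The Theorem gives at once:

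\begin{lem} \label{L:good}
A non-zero homogeneous radical map between good indecomposable projectives has positive degree. If $a_{\nu\mu}\neq0$ with $\nu\neq\mu$, then there is a non-zero map $P_\nu\to P_\mu$ of degree at most $0$.
\end{lem}

Let $\mu^\sharp$ be the $e$-regular label of $D_\mu$. It is the Mullineux image of $\mu'$, so does not depend on the characteristic. If $D_\mu$ occurs in $S_\lambda$, then $\mu\trianglelefteq\lambda\trianglelefteq\mu^\sharp$, and both extremes occur.

Let $\epsilon(\bi)$ be the number of pairs $r<s$ with $i_s=i_r+1$. The generators preserve the parity of $\deg m+\epsilon(\bi)$ for homogeneous $m\in1_{\bi}M$. Thus the category of graded modules is a direct sum of two \emph{halves}, preserved by $\circledast$ and exchanged by $\sh1$.

\subsection{Rouquier blocks}

Number the runners $0,\dotsc,e-1$ by increasing length, and represent the partition with quotient $(\lambda^0,\dotsc,\lambda^{e-1})$ by the product of Schur functions $\prod_js_{\lambda^j}(X_j)$.

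\begin{thm}[{\cite{LM,CT,JLM}}] \label{T:rouq}
A Rouquier block of weight $w<p$ is good. Its indecomposable projectives correspond to the tuples $(\rho^1,\dotsc,\rho^{e-1})$ of partitions of total size $w$, and their Specht multiplicities are given by
$$\prod_{j=1}^{e-1}\sum_\xi s_{\xi'}(X_{j-1})\,s_{\rho^j/\xi}(X_j).$$
In particular, $\mu^\sharp$ has as many hooks on runner $j$ as $\mu$ has on runner $j-1$.
\end{thm}

\subsection{Signed Young modules}

Young modules are the sums of summands of modules induced from trivial modules of Young subgroups. Signed Young modules are obtained by allowing all one-dimensional modules. Let $V_r\leq\sym_{rp}$ be generated by $r$ disjoint $p$-cycles, and let $K_r=N_{\sym_p}(C_p)^r$. We use Brou\'e's theorem \cite{Bro}: the summands with vertex $V_r$ of a $p$-permutation module $M$ correspond bijectively to the indecomposable summands of the Brauer quotient $M(V_r)$ that are projective over $N(V_r)/V_r$.

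\begin{thm}[{\cite{D2,GLOW}; \cite{He,DL}}] \label{T:signed}
Consider a block of $\F\sym_n$ with core $\kappa$ and weight $w<p$.
\begin{enumerate}
\item Its indecomposable signed Young modules are the $Y(\mu+p\tau\mid p\sigma)$, where $\mu$ is restricted with core $\kappa$ and weight $w-r$, and $r=|\tau|+|\sigma|$. The Young modules are the $Y^\lambda=Y(\lambda\mid\emptyset)$.
\item $Y(\mu+p\tau\mid p\sigma)$ has vertex $V_r$ and Brauer quotient $W_{\tau,\sigma}\boxtimes Y^\mu$ at $V_r$. Here $W_{\tau,\sigma}$ depends only on $\tau$ and $\sigma$, and restricts to $K_r$ as a sum of conjugates of $\F^{\boxtimes|\tau|}\boxtimes\sgn^{\boxtimes|\sigma|}$.
\item If the block is Rouquier, then $Y(\kappa+p\tau\mid p\sigma)$ is a simple Specht module, whose partition has $|\tau|$ hooks on the longest runner and $|\sigma|$ on the shortest.
\end{enumerate}
\end{thm}

In $\F\sym_n$ we have $\psi_r=(s_r+g(x_r,x_{r+1}))h(x_r,x_{r+1})^{-1}$, where $s_r=(r,r+1)$, the $x_r$ are the Jucys--Murphy elements, and the polynomials $g,h$ may be chosen independently of $r$ \cite{BK1}. Hence the KLR anti-involution differs from inversion in $\sym_n$ by conjugation by $\prod_{r<s}h(x_r,x_s)$. So $\circledast$ lifts the usual duality, for which signed Young modules are self-dual.

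Since $p\geq5$, these modules have no self-extensions, by Mackey's formula. They are therefore gradable (see \cite{AO}). As $\circledast$ preserves the two halves, each indecomposable one has a unique self-dual grading, and we always use this grading. Note that $Y^\mu=P_\mu$ for restricted $\mu$.

\subsection{Schur algebras}

Let $\cS_n$ be the module category of the Schur algebra $S(n,n)$, regarded also as the category of strict polynomial functors of degree $n$. It is a highest weight category with duality, with simple, standard, costandard and projective objects $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $P(\lambda)$. If $\lambda$ is restricted, then $P(\lambda)$ is injective.

The Schur functor $f$ sends $L(\lambda)$ to $D_\lambda$ if $\lambda$ is restricted, and to $0$ otherwise. It turns $\otimes$ into the induction product $\circ$, sends $P(\lambda)$ to $Y^\lambda$, and is fully faithful on projectives. We may thus view objects of $\cS_n$ as contravariant functors on Young modules, and this gives a graded version of $\cS_n$.

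Write $\wt M=\Hom(-,M)$ for an $\F\sym_n$-module $M$, so that $P(\lambda)=\wt{Y^\lambda}$. By \cite{HN}, $M\mapsto\wt M$ is exact on modules filtered by dual Specht modules, and $\wt S_\lambda$ is a standard module. We normalise $\Delta(\lambda)=\wt S_\lambda\sh{-w}$, where $w$ is the weight of $\lambda$.

\subsection{The case $n=p$} \label{SS:one}

Put $Q_l=P(p-l,1^l)$ for $0\leq l\leq p-1$. The simple head of $Q_0$ is the Frobenius twist functor $I^{(1)}$, and $\Delta(1^p)=\wt{\sgn}\sh{-1}$ is the exterior power $\Lambda^p$. There are graded exact sequences
\begin{equation} \label{E:hook}
0\to Q_0\sh l\to Q_1\sh{l-1}\to\dotsb\to Q_l\to\Delta(p-l,1^l)\to0.
\end{equation}
An object $U$ of the principal block amounts to the spaces $U_l=\Hom(Q_l,U)$ together with maps $\alpha:U_l\to U_{l+1}$ and $\beta:U_l\to U_{l-1}$. These satisfy $\alpha^2=\beta^2=0$, and $\alpha\beta=\beta\alpha$ on $U_l$ for $l\leq p-2$. Put $\gamma=\alpha\beta$.

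The functor $f$ deletes the vertex $0$, leaving the Brauer tree algebra of $\F\sym_p$. Its non-projective indecomposable modules are \emph{strings}. A string has one basis vector at each vertex of an interval, lying alternately in the head and in the socle, and it is killed by $\gamma$. We call it odd or even according to its number of vertices.

\section{Blocks with Abelian defect groups} \label{S:main}

Here is the first of our two main results.

\begin{thm} \label{T:main}
Let $B$ be a block of $\F\sym_n$ of weight $w<p$. Suppose that James's conjecture holds for the blocks of weight at most $w$ of the algebras $H_m^{p+2}$. Then every indecomposable projective $B$-module $P_\mu$ is rigid of radical length $2w+1$, and
$$\sum_{k}[\rad^kP_\mu/\rad^{k+1}P_\mu:D_\nu]\,v^k=\sum_\lambda d_{\lambda\mu}(v)d_{\lambda\nu}(v).$$
The Ext-quiver of $B$ is bipartite with respect to relative sign.
\end{thm}

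James's conjecture holds in weights at most $4$ when $p\geq5$ \cite{R,F3,F4}. Hence:

\begin{cor} \label{C:four}
The conclusions of Theorem \ref{T:main} hold for all blocks of weight at most $4$. In particular, the indecomposable projective modules in weight $4$ have radical length $9$, and Martin's conjecture is true for $p=5$.
\end{cor}

Call a set $\Omega$ of partitions in a block \emph{positive} if every non-zero homogeneous radical map $Y^\lambda\to Y^\nu$ with $\lambda,\nu\in\Omega$ has positive degree. Call the block positive if the set of all its partitions is. Theorem \ref{T:main} rests on two propositions, in which we keep its hypotheses.

\begin{prop} \label{P:schur}
The block $B$ is good and positive, and $\End(\bigoplus_{\lambda\in B}Y^\lambda)$ is generated in degrees $0$ and $1$.
\end{prop}

\begin{prop} \label{P:ext}
For restricted $\mu,\nu$ in $B$, the functor $f$ maps $\Ext^1(L(\mu),L(\nu))$ onto $\Ext^1(D_\mu,D_\nu)$.
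\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:schur}, a graded extension of $L(\mu)$ by $L(\nu)\sh d$ splits unless $d=1$. The map in Proposition \ref{P:ext} preserves degrees, so the same is true for $D_\mu$ and $D_\nu\sh d$. The basic algebra of $B$ is thus non-negatively graded, semisimple in degree $0$, and generated in degrees $0$ and $1$.

Since $P_\mu$ has simple head and socle, its radical and socle series both coincide with the grading filtration \cite[Proposition 2.4.1]{BGS}. Its head is $D_\mu\sh{-w}$ and its socle is $D_\mu\sh w$, and Theorem \ref{T:graded} gives the layers. In particular, $\dim\Ext^1(D_\mu,D_\nu)$ is the coefficient of $v$ in $d_{\mu\nu}(v)+d_{\nu\mu}(v)$. By \cite[Theorem 2.4]{T}, this vanishes when $\mu$ and $\nu$ have the same relative sign.
\end{proof}

\section{Adding runners} \label{S:runner}

Fix a bound $N$ for the sizes of the partitions under discussion, and an integer $m$ with $|m|$ sufficiently large in terms of $N$. Insert a new runner between runners $0$ and $1$ of the $e$-abacus, carrying beads in exactly the rows before row $m$. We call it \emph{long} if $m>0$, and \emph{short} if $m<0$. A partition $\lambda$ becomes a partition $\lambda^+$ on the $(e+1)$-abacus, of the same weight. A block $B$ thereby determines a block $B^+$.

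For $i\neq1$, let $F_i^+$ be the induction functor belonging to the old runners $i-1$ and $i$. Let $F_1^+$ be the composite of the two functors that involve the new runner. If that runner is short, we first move a bead onto it and then move one off it. If it is long, we use the opposite order. Let $E_i^+$ be the right adjoint of $F_i^+$.

On the abacus of any partition in $B^+$, these functors act on the old runners by the branching rules for $E_i$ and $F_i$, and leave the new runner unchanged.

\begin{prop} \label{P:pi}
There are exact functors $\pi$ from graded $B^+$-modules to graded $B$-modules with the following properties.
\begin{enumerate}
\item $\pi$ commutes with $\circledast$. Ignoring gradings, $\pi E_i^+\cong E_i\pi$ and $\pi F_i^+\cong F_i\pi$.
\item $\pi S_{\lambda^+}$ has the same composition factors as $S_\lambda$, and $\pi$ kills the other dual Specht modules.
\item If $\mu$ is restricted, then so is $\mu^+$, and $\pi P_{\mu^+}\cong P_\mu$ and $[S_{\lambda^+}:D_{\mu^+}]=[S_\lambda:D_\mu]$. Moreover, $\pi$ is bijective on $\Hom(P_{\mu^+},M)$ and on $\Hom(M,P_{\mu^+})$ for all $M$.
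\end{enumerate}
\end{prop}

\begin{proof}
The graded sign automorphism of the KLR algebra exchanges long and short runners, so it is enough to construct $\pi$ for a short runner. The module $D_{\emptyset^+}$ is simple and projective. Put
$$G_n=\bigoplus_{\bi}F_{i_n}^+\dotsm F_{i_1}^+D_{\emptyset^+},\qquad\pi=\Hom(G_n,-).$$
Then $G_n$ is projective, and its Specht factors are the $S_{\lambda^+}$ with multiplicities $\dim S_\lambda$. Hence $\dim\End(G_n)=n!$. Also $\bigoplus_iE_i^+G_n\cong G_{n-1}^{\oplus n}$ as ungraded modules, since projectives are determined by their Specht multiplicities.

Maksimau \cite[Theorem 1.2]{Mak} identifies the KLR algebra of the $e$-cycle with an idempotent subalgebra of that of the $(e+1)$-cycle, taken modulo the \emph{unordered} words. In our terms, these are the words with an initial segment that moves more beads off the new runner than onto it. Such a segment, if of bounded length, kills $D_{\emptyset^+}$, for it would increase the size of the core by an amount tending to infinity with $|m|$.

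The KLR algebra of the $e$-cycle therefore acts on $G_n$. Since $G_1=F_0^+D_{\emptyset^+}$ is simple, the cyclotomic relation holds, and we obtain $\phi_n:H_n^e\to\End(G_n)^{\mathrm{op}}$. Maksimau's formulae are homogeneous and respect the anti-involutions. As $\pi M$ is the multiplicity space of $D_{\emptyset^+}$ in $\bigoplus_\bi E^+_{i_1}\dotsm E^+_{i_n}M$, the functor $\pi$ is graded and commutes with $\circledast$. Comparing formal characters by the branching rules gives (2), and shows that $\pi$ intertwines $F_i^+$ and $F_i$ on Grothendieck groups.

We prove by induction that $\phi_n$ is bijective. By dimensions, it suffices to prove injectivity. A non-zero kernel would contain the $D$-isotypic part of $\soc H_n^e$ for some simple $D$. Write $D=\soc F_iD_0$ with $D_0$ simple, and let $k$ be maximal with $F_i^kD_0\neq0$. By \cite[Proposition 5.20]{CR}, $F_iD_0$ has head $D$ and endomorphism ring $\F[y_n]/(y_n^k)$, so $y_n^{k-1}$ has image $D$.

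Choose $s\in H_{n-1}^e$ with $H_{n-1}^es\cong D_0$, and put $z=sy_n^{k-1}\sum_{i_n=i}1_\bi$. Then $H_n^ez\cong D$, so $\phi_n(z)=0$. Thus $y_n^{k-1}$ kills $F_i^+M$, where $M$ is the image of $\phi_{n-1}(s)$. The nil-Hecke algebra of rank $k$ now acts on $(F_i^+)^kM$ through its cyclotomic quotient of level $k-1$, which is zero. But $\pi M\cong D_0$ by induction, so $\pi(F_i^+)^kM$ has the class of $F_i^kD_0\neq0$. This contradiction proves that $\phi_n$ is bijective.

It follows that $\pi$ is an equivalence from the sums of summands of $G_n$ to the projective $H_n^e$-modules, intertwining $F_i^+$ and $F_i$. These subcategories are also preserved by $E_i^+$ and $E_i$, which are therefore intertwined too. Applying the two adjunctions to $\Hom(G_n,-)$ gives the rest of (1).

For either kind of runner, the equivalence matches the multiplicity of $S_{\lambda^+}$ with that of $S_\lambda$. Indeed, it does so for the modules $H_n^e1_\bi$, whose classes span the rational Grothendieck group of projectives. As $\lambda\mapsto\lambda^+$ preserves the lexicographic order, $P_\mu$ corresponds to $P_{\mu^+}$. Finally, $\pi$ is bijective on maps out of a summand of $G_n$, and by duality on maps into one.
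\end{proof}

Part (3) and Lemma \ref{L:good} give:

\begin{cor} \label{C:descend}
If $B^+$ is good, then so is $B$.
\end{cor}

From now on, $B_j$ is the block of a symmetric group algebra with a fixed core $\kappa$ and weight $j\leq w<p$. We reserve $B_j^+$ for the result of adding a long runner, and write $B_j^\pm$ for the result of then adding a short one. The composite functor from $B_j^\pm$ to $B_j$ is again called $\pi$. We take the bounds $N$ large enough to include the Rouquier blocks in the next proof.

\begin{prop} \label{P:lift}
Every indecomposable signed Young module in $B_j$ is, ignoring gradings, a summand of $\pi P$ for an indecomposable projective $B_j^\pm$-module $P$. For Young modules, the same holds with $B_j^+$ in place of $B_j^\pm$.
\end{prop}

\begin{proof}
Let $Y=Y(\mu+p\tau\mid p\sigma)$ and $r=|\tau|+|\sigma|$. Take a core $\kappa_0$ that is Rouquier for weight $r$, and let $S_\rho=Y(\kappa_0+p\tau\mid p\sigma)$ be the simple module of Theorem \ref{T:signed}(3).

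The core remains Rouquier when the two runners are added, and the hooks of $\rho$ then lie on the second shortest and second longest runners. Apply Theorem \ref{T:rouq} to a tuple in which only the first and last entries may be non-empty. For a suitable such tuple we obtain a projective $P_0$ with just one Specht factor having no hooks on the new runners, namely the one coming from $\rho$. By Proposition \ref{P:pi}(2), $\pi P_0\cong S_\rho$. If $\sigma=\emptyset$, the short runner is not needed.

Now restrict $S_\rho$ to $\sym_{rp}$, and induce to the symmetric group of $B_j$. By Proposition \ref{P:pi}(1), the result is the image under $\pi$ of a projective module. Its Brauer quotient at $V_r$ has $W_{\tau,\sigma}\boxtimes Y^\mu$ as a summand, so it has $Y$ as a summand by Brou\'e's theorem.
\end{proof}

Having fixed one of the two functors $\pi$, call $Y$ \emph{good} if $P$ can be chosen good.

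\begin{lem} \label{L:degree}
Let $Y$ and $Y'$ be good. A non-zero homogeneous radical map $g:Y\to Y'$ that factors through a projective module has positive degree.
\end{lem}

\begin{proof}
Let $Y\sh a$ and $Y'\sh{a'}$ be summands of $\pi P$ and $\pi P'$, with $P$ and $P'$ good and self-dual. Since $\pi$ commutes with $\circledast$, we may assume $a\geq0\geq a'$. Then $g$ extends by zero to a radical map $\pi P\to\pi P'$ of degree $\deg g+a'-a\leq\deg g$. This factors through a projective, so by Proposition \ref{P:pi}(3) it comes from a map $P\to P'$. That map is non-zero and not invertible, and Lemma \ref{L:good} applies.
\end{proof}

\begin{note}
We use the hypothesis of Theorem \ref{T:main} only through its consequence
\begin{equation} \label{E:H}
B_0^\pm,\dotsc,B_w^\pm\text{ are good},
\end{equation}
where $B=B_w$. Under \eqref{E:H}, all indecomposable signed Young modules in $B_0,\dotsc,B_w$ are good.
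\end{note}

\section{The Brauer construction} \label{S:brauer}

This section proves Proposition \ref{P:schur}, in a form that also serves for Section \ref{S:conv}.

Let $\sym_p$ act on the first $p$ letters, and $\sym_{n-p}$ on the rest. For an $\F\sym_n$-module $M$, let $\Br M$ be the image of the map $M^{\sym_p}\to M_{\sym_p}$ from invariants to coinvariants. Define $\Br'M$ in the same way, with $\sgn$ in place of the trivial module. A signed Young module $Y$ restricts to $\sym_p$ as a sum of trivial, sign and projective modules, so $Y(V_1)=\Br Y\oplus\Br'Y$. Mackey's formula gives a natural isomorphism
\begin{equation} \label{E:mackey}
\Br(M\circ M')\cong(\Br M\circ M')\oplus(M\circ\Br M'),
\end{equation}
and likewise for $\Br'$, since the remaining terms are projective over $\sym_p$.

\begin{lem} \label{L:Brgraded}
The functors $\Br$ and $\Br'$ take graded $\F\sym_n$-modules to graded $\F\sym_{n-p}$-modules. They preserve the core of a block, and commute with $\circledast$ and, when $n>p$, with each $E_i$.
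\end{lem}

\begin{proof}
The subalgebra $\F\sym_p$ is graded, and the annihilators of its simple modules are graded ideals stable under the anti-involution. So $\Br M$ and $\Br'M$ are graded spaces, compatibly with duality. The element $\sum_{a\leq p}(a,p+r)$ is the sum of the $p$ conjugates of $(1,p+r)$ under $C_p$, and hence acts on both as zero. Thus $x_{p+r}$ acts as the $r$-th Jucys--Murphy element of $\sym_{n-p}$. Consequently the KLR generators of $\F\sym_{n-p}$ act as those on the last $n-p$ strands of $\F\sym_n$. The assertions follow, as the first $p$ strands carry each residue once.
\end{proof}

Let $\bb:\cS_n\to\cS_{n-p}$ be left adjoint to the exact functor $I^{(1)}\otimes-$. It preserves projectives. As $I^{(1)}$ is the image of the map from invariants to coinvariants of $\sym_p$ on $I^{\otimes p}$, we have, naturally in a projective $P$,
$$f\bb P\cong\Hom(P,I^{(1)}\otimes I^{\otimes(n-p)})^*\cong\Br fP.$$
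So $\bb\wt Y=\wt{\Br Y}$ for Young modules $Y$, and this makes $\bb$ a graded functor.

\begin{lem} \label{L:BrYoung}
In blocks of weight less than $p$, the following hold.
\begin{enumerate}
\item $\Br Y^{\mu+p\tau}\cong\bigoplus_{\tau^-}Y^{\mu+p\tau^-}$ as graded modules, where $\mu$ is restricted and $\tau^-$ runs over the partitions obtained from $\tau$ by removing a node.
\item $\Br$ takes radical maps between Young modules to radical maps.
\item A map between Young modules that is killed by $\Br$ factors through a projective module.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\rho|+1<p$. By Steinberg's tensor product theorem, $I^{(1)}\otimes L(\mu+p\rho)$ is the direct sum of the $L(\mu+p\tau)$ with $\tau$ obtained from $\rho$ by adding a node. By adjunction, this gives (1) without gradings, and its semisimplicity gives (2). No shifts occur in (1), because the sum is self-dual and multiplicity-free.

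For (3), we may work with permutation modules on tabloids. The maps between two of these have a basis indexed by the orbits on pairs of tabloids. The orbits containing an $\sym_p$-fixed pair give maps with linearly independent images under $\Br$. The other orbits have stabilisers of order prime to $p$, so their maps factor through projectives.
\end{proof}

\begin{cor} \label{C:positive}
If $B_{w-1}$ is positive, then the set of $\lambda$ in $B_w$ with $Y^\lambda$ good is positive.
\end{cor}

\begin{proof}
A radical map of degree at most $0$ is killed by $\Br$, by parts (1) and (2). It is therefore zero, by part (3) and Lemma \ref{L:degree}.
\end{proof}

By Lemma \ref{L:BrYoung}(2), $\bb$ takes minimal complexes of projectives to minimal complexes. The next lemma recovers information on the summands that $\bb$ kills.

\begin{lem} \label{L:strand}
Let $R$ be the minimal graded projective resolution of an object $M$ of $\cS_n$ lying over $B_w$. Suppose that $\bb R_j$ is generated in degree $j+t$ for all $j$, and that the labels of the summands of the $R_j$ with $j\geq1$ lie in a positive set $\Omega$. Then $R_j$ is generated in degrees at most $j+t$ for $j\geq1$. This also holds for $j=0$ if the labels of $R_0$ lie in $\Omega$ and $M$ has no projective summand.
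\end{lem}

\begin{proof}
The resolution is finite. Take a counterexample with $j$ maximal, and a summand $P(\lambda)\sh d$ of $R_j$ with $d>j+t$. By Lemma \ref{L:BrYoung}(1), $\lambda$ is restricted, so $P(\lambda)$ is injective. As $R_{j+1}$ is generated in degrees at most $j+1+t\leq d$, positivity forces the component $R_{j+1}\to P(\lambda)\sh d$ of the differential to vanish. By exactness, $P(\lambda)\sh d$ embeds in $\rad R_{j-1}$, or in $M$ if $j=0$. An injective submodule is a summand, so both are impossible.
\end{proof}

The following is a categorical form of the ribbon operator of \cite{LLT}. It holds in all weights.

\begin{lem} \label{L:weyl}
Let $R$ be the minimal graded projective resolution of $\Delta(\lambda)$. In the graded derived category, $\bb R$ is an iterated extension of objects $\Delta(\nu)\sh l[l]$, one for each rim $p$-hook $\lambda/\nu$, where $l$ is its leg-length.
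\end{lem}

\begin{proof}
First ignore gradings, and let $\nu$ have the same core as $\lambda$. The bifunctor $\Delta(\lambda)(-\oplus-)$ is filtered by the $\Delta(\xi)\boxtimes\Delta(\lambda/\xi)$ \cite{ABW}. Hence the cohomology of $\Hom(\bb R,\nabla(\nu))$ is
$$\Ext^*(\Delta(\lambda),\nabla(\nu)\otimes I^{(1)})\cong\Ext^*(\Delta(\lambda/\nu),I^{(1)}),$$
which is zero unless $\nu\subset\lambda$.

The $p$ nodes of $\lambda/\nu$ have distinct residues. If $\lambda/\nu$ is disconnected, then $\Delta(\lambda/\nu)$ is a sum of summands of $I^{\otimes p}$, and the right side vanishes. Otherwise $\lambda/\nu$ is a rim hook, and the only hook in the Weyl filtration of $\Delta(\lambda/\nu)$ is $(p-l,1^l)$, occurring once. By \eqref{E:hook}, the right side is then one-dimensional, in degree $l$.

The standard objects form a full exceptional sequence, dual to the costandard ones. So the Lemma holds with $\Delta(\nu)\sh{l+c(\lambda/\nu)}[l]$ for certain integers $c(\lambda/\nu)$. We show that these vanish, by induction on $|\lambda|$. If $\nu=\emptyset$, this is \eqref{E:hook}.

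Composition with $F_i$ is an exact functor $\cS_n\to\cS_{n-1}$ sending $\wt M$ to $\wt{E_iM}$. It commutes with $\bb$ on projectives, hence with the derived functor of $\bb$ on graded Grothendieck groups. It acts on the classes $[\wt S_\lambda]$ as in Theorem \ref{T:graded}(1). Let $\xi$ be obtained from $\nu$ by removing an $i$-node. There are exactly two ways to pass from $\lambda$ to $\xi$ by removing a rim $p$-hook and a node $A$, in some order, as follows.
\begin{itemize}
\item[(a)] If two beads are displaced, by moves $x\to x-p$ and $y\to y-1$ involving four distinct positions, then these can be made in either order. Neither the leg-length $l$ nor $d_A$ depends on the order.
\item[(b)] If the net effect is $z\to z-p-1$, then one way uses the position $z-1$ and the other uses $z-p$. For both, $l+d_A$ is the number of beads of $\lambda$ strictly between $z-p$ and $z$, plus the number of addable minus removable $i$-nodes at positions before $z-p-1$.
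\end{itemize}
Comparing coefficients of $[\wt S_\xi]$ thus shows that $c$ takes the same value on the two rim hooks involved. If one of the ways begins with the node, we are done by induction.

Otherwise we are in case (b), with $z-1$ occupied and $z-p$ vacant, and the two hooks are $z\to z-p$ and $z-1\to z-p-1$. There is a bead $y$ with $z-p<y<z$ and $y-1$ vacant. As $p>2$, the move $y\to y-1$ is disjoint from one of these hooks. Case (a) applies to that hook and completes the proof.
\end{proof}

\begin{prop} \label{P:linear}
Suppose that $B_0,\dotsc,B_{w-1}$ are positive. Let $\lambda$ be in $B_w$, and suppose that $\{\nu\in B_w\mid\nu\vartriangleright\lambda\}$ is positive. Then the minimal resolution $R$ of $\Delta(\lambda)$ has $R_0=P(\lambda)$, and $R_j$ is generated in degrees at most $j$. If $B_w$ is positive, then $R_j$ is generated in degree $j$.
\end{prop}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. By Lemma \ref{L:weyl} and induction, $\bb R$ is homotopy equivalent to a complex whose $j$-th term is generated in degree $j$. Being minimal, $\bb R$ itself has this property.

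If $\lambda$ is not restricted, then $\bb R_0\neq0$, so $R_0=P(\lambda)$ without shift. If $\lambda$ is restricted, this holds by Theorem \ref{T:graded}. The labels of the other terms strictly dominate $\lambda$, so Lemma \ref{L:strand} gives the upper bound. If $B_w$ is positive, minimality gives the lower bound.
\end{proof}

Let $J^d$ denote the span of the composites of $d$ radical maps between Young modules.

\begin{cor} \label{C:J}
Suppose that $B_0,\dotsc,B_{w-1}$ are positive, and let $\Omega$ be a positive set in $B_w$ that is closed upwards under dominance. Let $\nu\in\Omega$, and suppose that either $\mu\in\Omega$ or $\Omega=\{\lambda\in B_w\mid\lambda\vartriangleright\mu\}$. Then every map of degree $d\geq1$ between $Y^\nu$ and $Y^\mu$, in either direction, lies in $J^d$.
\end{cor}

\begin{proof}
Using duality, and exchanging $\mu$ and $\nu$ in the first case if necessary, we may take the map to be $Y^\nu\to Y^\mu$, with $\nu$ not strictly dominated by $\mu$. The composite $P(\nu)\to P(\mu)\to\Delta(\mu)$ is then zero. By Proposition \ref{P:linear}, our map is a sum of composites $Y^\nu\to Y^\lambda\to Y^\mu$, with $\lambda\in\Omega$ and the second factor radical of degree at most $1$. If $\mu\in\Omega$, this degree is exactly $1$, and we conclude by induction on $d$. The other case then follows.
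\end{proof}

\begin{proof}[Proof of Proposition \ref{P:schur}]
Assume \eqref{E:H}. Then $B_w$ is good by Corollary \ref{C:descend}. As $B_0$ is positive, so are $B_1,\dotsc,B_w$ by Corollary \ref{C:positive}. Now apply Corollary \ref{C:J} to the set of all partitions in $B_w$.
\end{proof}

\section{Restriction to $\sym_p$} \label{S:res}

We assume \eqref{E:H} throughout this section, and prove Proposition \ref{P:ext}. Let $\lambda$ be a partition in $B_{w-1}$. Here $\sgn$ is the sign module of $\sym_p$, and all products are projected to the blocks with core $\kappa$.

\begin{lem} \label{L:Z}
The module $Y^\lambda\circ\sgn$ is the direct sum of a Young module and an indecomposable signed Young module $Z^\lambda$ with $\Br'Z^\lambda\cong Y^\lambda$. As a graded module, $\Br Z^\lambda$ is a direct sum of modules $Z^\nu$, without shifts.
\end{lem}

\begin{proof}
By \eqref{E:mackey}, $\Br'(Y^\lambda\circ\sgn)\cong Y^\lambda$. So exactly one indecomposable summand $Z^\lambda$ survives $\Br'$. The others are Young modules, by Theorem \ref{T:signed}(2).

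Suppose that $\Br Z^\lambda$ has a non-zero Young summand. By Lemma \ref{L:BrYoung}(1), $\Br^rZ^\lambda$ then has a projective summand for some $1\leq r\leq w$. Now $\Br^rZ^\lambda$ is the summand of $Z^\lambda(V_r)$ on which $K_r$ acts trivially, and $N(V_r)/V_r$ is the product of $\sym_{n-rp}$ with a $p'$-group. By Brou\'e's theorem, $Z^\lambda$ has vertex $V_r$. By Theorem \ref{T:signed}(2) it is a Young module, which is false.

Thus $\Br Z^\lambda$ is a summand of $\Br Y^\lambda\circ\sgn$ with no Young summand. It is therefore a multiplicity-free sum of modules $Z^\nu$, and self-duality excludes shifts.
\end{proof}

The object $P(\lambda)\otimes\Lambda^p$ is a summand of a tensor product of divided powers with $\Lambda^p$, which is an intersection of kernels of endomorphisms $s_r\pm1$ of $I^{\otimes n}$. By left exactness, it is the image of $Y^\lambda\circ\sgn$ under $M\mapsto\wt M$. So it is the direct sum of $\wt{Z^\lambda}$ and a projective.

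\begin{prop} \label{P:Z}
The $j$-th term of the minimal projective resolution $R$ of $\wt{Z^\lambda}$ is generated in degree $j+1$. Consequently, for each simple $L$, all $j$ with $\Ext^j(\wt{Z^\lambda},L)\neq0$ have the same parity.
\end{prop}

\begin{proof}
We use induction on $w$. Tensoring \eqref{E:hook} for $l=p-1$ with $P(\lambda)$ gives an ungraded projective resolution of $P(\lambda)\otimes\Lambda^p$. Apply \eqref{E:mackey} to it. We find that $\bb R$ has homology only in degrees $0$ and $p-1$, that $H_{p-1}\cong P(\lambda)\sh d$ for some $d$, and that the natural graded map $H_0\to\wt{\Br Z^\lambda}$ is an isomorphism.

To find $d$, restrict $fR\to Z^\lambda$ to $\sym_p$. Induction preserves Young modules, so this yields a graded projective resolution in $\cS_p$. The object resolved is the sum of a projective and $\wt{\sgn}\otimes_\F\Br'Z^\lambda$. By \eqref{E:hook}, $fH_{p-1}\cong(\Br'Z^\lambda)\sh p$ as graded spaces. Both $Y^\lambda$ and $\Br'Z^\lambda$ are self-dual, so $d=p$.

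By Lemma \ref{L:Z} and induction, the minimal complex $\bb R$ therefore has its $j$-th term generated in degree $j+1$. Lemma \ref{L:strand} shows that $R_j$ is generated in degrees at most $j+1$.

The summands of $R_0$ with non-restricted labels are generated in degree $1$, by Lemma \ref{L:BrYoung}(1). The others are generated in degrees at least $1$, by Lemma \ref{L:degree} applied to maps $P_\mu\to Z^\lambda$. As $B_w$ is positive, $R_j$ is generated in degrees at least $j+1$.

Finally, $fR$ lies in the same half as $Z^\lambda$, by minimality. So the shifts with which a given projective occurs in $R$ all have the same parity.
\end{proof}

Let $U:\cS_n\to\cS_p$ be the right adjoint of $P(\lambda)\otimes-$, followed by projection to the principal block. It is obtained by applying $\Hom(P(\lambda),-)$ to the first variable of $M(-\oplus-)$, so it is exact and commutes with duality. In the notation of subsection \ref{SS:one}, $(UM)_l=\Hom(P(\lambda)\otimes Q_l,M)$.

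Suppose that the head and socle of $M$ have only restricted labels. Since $f$ kills $P(\lambda)\otimes I^{(1)}$, the object $I^{(1)}$ is not in the socle of $UM$, and dually is not in its head. Thus $\alpha$ is injective on $(UM)_0$, and $\beta$ maps $(UM)_1$ onto $(UM)_0$. Hence
\begin{equation} \label{E:rank}
\dim(UM)_0=\func{rank}\bigl(\gamma\text{ on }(UM)_1\bigr).
\end{equation}

\begin{lem} \label{L:odd}
If $L=L(\mu)$ with $\mu$ restricted in $B_w$, then $fUL$ is a direct sum of projectives and odd strings.
\end{lem}

\begin{proof}
Suppose that it has an even string as a summand, with end vectors $m_r$ and $m_s$ at vertices $r<s$. As $fUL$ is self-dual, we may assume that $m_r$ is in the head and $m_s$ in the socle. Both are killed by $\beta$; when $r=1$, this follows from $\gamma m_1=0$ and the injectivity of $\alpha$ on $(UL)_0$. Neither lies in the image of $\beta$.

By \eqref{E:hook}, the cohomology of $\beta$ at the vertex $l$ is $\Ext^{p-1-l}(P(\lambda)\otimes\Lambda^p,L)$. We claim that $\Ext^{p-1-l}(\wt{Z^\lambda},L)\neq0$ for $l=r$ and $l=s$, contrary to Proposition \ref{P:Z}. This is clear unless $l=s=p-1$.

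In that case $m_s$ is a map $P(\lambda)\otimes\Lambda^p\to L$. If it vanishes on $\wt{Z^\lambda}$, then it factors through the injective object $P(\mu)$. It then extends along the embedding $P(\lambda)\otimes\Lambda^p\to P(\lambda)\otimes Q_{p-1}$, which means that $m_s\in\gamma(UL)_{p-1}$. This is impossible for a non-zero vector in a summand killed by $\gamma$.
\end{proof}

\begin{lem} \label{L:rank}
Let $0\to W'\to X\to W\to0$ be exact in the principal block of $\F\sym_p$, with $W$ and $W'$ sums of projectives and odd strings. Then the rank of $\gamma$ on $X_1$ is the sum of its ranks on $W_1$ and $W'_1$.
\end{lem}

\begin{proof}
Projective summands split off, so assume there are none. Then $\gamma$ induces a map $W_1\to W_1'$, compatible with pull-backs and push-outs, and we must show that it is zero.

We may assume that $W$ and $W'$ are single strings containing the vertex $1$. If this vertex is in the socle of $W$, pull back to the simple submodule there. If it is in the head of $W'$, push out to the simple quotient. Now the odd vertices form the head of $W$ and the socle of $W'$. As $W'$ is odd, $\alpha$ is injective at its even vertices.

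Lift the basis vectors of $W$ at the odd vertices to $m_1,m_3,\dotsc,m_s\in X$, and put $m_{s+2}=0$. After scaling, $m'_j=\alpha m_j-\beta m_{j+2}$ lies in $W'$ for each odd $j\leq s$. Since $p$ is odd, $s\leq p-2$, and so
$$\alpha m_j'=-\gamma m_{j+2},\qquad\beta m_j'=\gamma m_j.$$
Thus $\gamma m_{j+2}=0$ implies $m_j'=0$, and then $\gamma m_j=0$. Descending from $j=s$ gives $\gamma m_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
Take a non-split extension of $D_\mu$ by $D_\nu$. Let $M$ be the image of the canonical map between its images under the left and right adjoints of $f$. Then $fM$ is the given extension, and the head and socle of $M$ have only restricted labels. So $M$ has head $L(\mu)$ and socle $L(\nu)$, and its other composition factors are not restricted. It suffices to show that there are no others.

Otherwise choose one, $L(\xi+p\tau)$ with $\xi$ restricted, for which $k=|\tau|\geq1$ is least. Define $U$ using $\lambda=\xi+p\tau^-$, where $\tau^-$ is $\tau$ with a node removed. The chosen factor is a quotient of $P(\lambda)\otimes I^{(1)}$, so it contributes to $(UM)_0$. Hence
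$$\dim(UM)_0>\dim(UL(\mu))_0+\dim(UL(\nu))_0.$$

For $l\geq1$, $\bb^k$ kills $P(\lambda)\otimes Q_l$, by \eqref{E:mackey} and Lemma \ref{L:BrYoung}(1). By the choice of $k$, no non-restricted factor of $M$ is a quotient of this projective. So
$$0\to fUL(\nu)\to fUM\to fUL(\mu)\to0$$
is exact. Lemmas \ref{L:odd} and \ref{L:rank}, together with \eqref{E:rank}, now contradict the inequality above.
\end{proof}

\section{Blocks with isolated runners} \label{S:conv}

We come to the second main result. As before, $B_j$ has core $\kappa$ and weight $j$.

\begin{thm} \label{T:converse}
Let $w<p$, and suppose that the two longest runners of the $p$-core $\kappa$ are isolated.
\begin{enumerate}
\item If James's conjecture fails for $B_w$, then for some $j\leq w$ the block $B_j$ has an indecomposable projective module of radical length at least $2j+2$.
\item If the shortest runner is also isolated, then Martin's conjecture holds for all of $B_0,\dotsc,B_w$ if and only if James's conjecture does.
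\end{enumerate}
\end{thm}

\begin{cor} \label{C:seven}
Suppose that James's conjecture fails for a block of weight $w<p$ of some $H_n^e$ with $3\leq e\leq p-2$. Then Martin's conjecture fails in characteristic $p$ in some weight at most $w$. In particular, it fails for $p=7$ in weight $5$ or $6$.
\end{cor}

\begin{proof}
Add $p-e$ long runners in succession, and apply Corollary \ref{C:descend} and Theorem \ref{T:converse}(1). For $p=7$ and $e=4$, Speyer's computation \cite{Sp} gives $[S_\lambda:D_\mu]_v=3v^2+1$ and $d_{\lambda\mu}(v)=3v^2$, where $\lambda=(5,4,3^2,2,1^7)$ and $\mu=(1^{24})$ have weight $6$. Weights below $5$ are excluded by Corollary \ref{C:four}.
\end{proof}

The proof of the Theorem needs a lemma, in which $e$ is arbitrary. Let $h_r(\lambda)$ be the total number of hooks of $\lambda$ on the $r$ longest runners.

\begin{lem} \label{L:isolated}
Consider a block of $H_n^e$ of weight $w<p$ whose $t$ longest runners are isolated, where $2\leq t<e$.
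\begin{enumerate}
\item For $r\leq t$, $h_r$ is weakly increasing for dominance. A partition $\mu$ is restricted if and only if $h_1(\mu)=0$, and then $h_r(\mu^\sharp)=h_{r+1}(\mu)$ for $r<t$.
\item Suppose that the blocks with the same core and smaller weight are good. If $a_{\nu\mu}\neq0$ and $\nu\neq\mu$, then $h_t(\mu)=h_t(\nu)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Cut the abacus midway between the ends of the $r$-th and $(r+1)$-th longest runners. No hook crosses the cut, so the number $n_r$ of beads beyond it is constant on the block. The first $n_r$ parts of $\lambda$ exceed those of the core by $eh_r(\lambda)$ in total, which gives monotonicity. A bead is preceded by $e$ consecutive vacancies somewhere exactly when the longest runner carries a hook, which gives the criterion for being restricted.

The last assertion holds in Rouquier blocks, by Theorem \ref{T:rouq}. Any block can be induced to a Rouquier block through a sequence of $[w:k]$-pairs \cite[Lemma 4.4]{T}. These steps preserve the order of the runners by length, and keep isolated runners isolated. At each step, the modular branching rule changes both labels $\mu$ and $\mu^\sharp$ of a simple module only on the two runners concerned. It merely exchanges these runners if either is isolated. So $h_1,\dotsc,h_t$ are unchanged for both labels.

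(2) Here $D_\mu$ occurs in both $S_\nu$ and $S_{\nu^\sharp}$, so $\mu\trianglelefteq\nu$ and $\nu^\sharp\trianglelefteq\mu^\sharp$. By (1), $h_t(\mu)=h_t(\nu)$. Suppose that this number is positive.

By Donkin's row removal theorem \cite[\S4.2]{D1}, $[S_\nu:D_\mu]$ is the product of the decomposition numbers for the first $n_t$ rows and for the remaining rows. The same holds for $d_{\nu\mu}(1)$. The factors for the remaining rows agree: deleting the hooks on the $t$ longest runners exhibits them as decomposition numbers in smaller weight. For the first $n_t$ rows, delete instead the hooks on the other runners, and shorten those runners until the core is Rouquier. This only adds full columns to the first $n_t$ rows, so these factors agree too, by Theorem \ref{T:rouq}. Hence $[S_\nu:D_\mu]=d_{\nu\mu}(1)$, contradicting $a_{\nu\mu}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
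(1) By Corollary \ref{C:descend}, $B_w^+$ is not good. Decreasing $w$, we may assume that it is the least weight with this property. We use the functor $\pi$ from $B_j^+$ to $B_j$. By Proposition \ref{P:lift} and Corollary \ref{C:positive}, $B_0,\dotsc,B_{w-1}$ are positive.

Apply Lemma \ref{L:isolated}(2) to $B_w^+$ with $t=3$. Every non-zero off-diagonal entry of its adjustment matrix has the form $a_{\nu^+\mu^+}$, where $\mu$ and $\nu$ lie in $B_w$ and $h_2(\mu)=h_2(\nu)=0$. In particular, $\mu$ and $\nu$ are restricted. Choose such an entry with $\mu$ maximal for dominance, and put $\Omega=\{\lambda\in B_w\mid\lambda\vartriangleright\mu\}$.

By Proposition \ref{P:pi}(3), $\nu\in\Omega$, and $\pi$ sends each indecomposable projective that is not good to some $Y^\lambda$ with $\lambda\notin\Omega$. So $Y^\lambda$ is good for all $\lambda\in\Omega$, by Proposition \ref{P:lift}. Thus $\Omega$ is positive, by Corollary \ref{C:positive}.

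Lemma \ref{L:good} and Proposition \ref{P:pi}(3) give a non-zero map $g:P_\nu\to P_\mu$ of degree at most $0$. By Theorem \ref{T:graded}(3), there is a map $g':P_\mu\to P_\nu$ of degree at least $2w$ with $g'g\neq0$. Corollary \ref{C:J} gives $g'\in J^{2w}$, and $g$ is radical. Hence some composite of $2w+1$ radical maps between indecomposable Young modules, ending at $Y^\nu$, is non-zero.

Each $Y^\lambda$ in this composite has $\Hom(Y^\lambda,Y^\nu)\neq0$. So $L(\lambda)$ occurs in a Weyl factor of $P(\nu)$, and $\lambda\trianglelefteq\nu^\sharp$. By Lemma \ref{L:isolated}(1), $h_1(\lambda)\leq h_1(\nu^\sharp)=h_2(\nu)=0$. All these $Y^\lambda$ are therefore projective, and $\rad^{2w+1}P_\nu\neq0$.

(2) One direction follows from (1). For the other, let $B_0,\dotsc,B_w$ be good. If some $B_j^+$ were not good, then for the least such $j$ we would obtain a map $g$ in $B_j$ as above, contrary to Lemma \ref{L:good}. So all the $B_j^+$ are good. The two shortest runners of $B_j^\pm$ are isolated. After applying the sign automorphism, the same argument with $t=2$ shows that all the $B_j^\pm$ are good. This is \eqref{E:H}, under which we proved the conclusions of Theorem \ref{T:main}.
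\end{proof}

\end{document}
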